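\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ca}{C*-algebra}

\numberwithin{equation}{section}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{qst}[lma]{Question}

\title[Sums of products of two commutators]{Sums of products of two commutators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16U80, 46L05. Secondary 16S50, 47B47.}

\begin{document}

\begin{abstract}
Gardella and Thiel proved that if the commutators in a unital ring generate the unit ideal, then every element is a sum of a bounded number of products of two commutators.
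We prove this in a few lines from the ring axioms, without Lie ideals, maximal ideals or commutativity theorems.
The proof shows that $3m$ summands suffice if $m$ commutators generate the ring as a left ideal.

The same method covers nonunital rings and \ca{s}, and for the latter it yields a uniform bound even in the absence of a unit.
It also shows that two summands suffice for unital, Jiang-Su-stable \ca{s}.
\end{abstract}

\maketitle

\section{Introduction}

For elements $x$ and $y$ of a ring, write $[x,y] := xy-yx$ for their commutator, and call an element of the form $[w,x][y,z]$ a \emph{double product}.
Sums of double products lie in the ideal generated by the commutators.
The main theorem of Gardella and Thiel in \cite{GT25} says that if this ideal contains the unit, then every element is such a sum, and the length of the sum can be bounded.
The purpose of this paper is to give a direct proof, which also produces an explicit bound;
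see Theorem~\ref{prp:Unital}.

\begin{thmIntro}
\label{thmA}
For a unital ring $R$, the following conditions are equivalent:
\begin{enumerate}
\item
The ideal generated by the commutators is $R$.
\item
The subring generated by the commutators is $R$.
\item
For some $N \geq 1$, all elements of $R$ are sums of $N$ double products.
\end{enumerate}
If $m$ commutators generate $R$ as a left ideal, then~(3) holds with $N=3m$.
\end{thmIntro}

Here, subrings are not required to contain the unit.
Among the precursors of this theorem are Baxter's result on simple rings \cite{Bax65}, and results of Robert \cite{Rob16} and Lee \cite{Lee22} in which single commutators are allowed as additional summands.

The proof in \cite{GT25} works with the additive group $L$ generated by the commutators, and it has two parts.
The first shows that the ideal generated by $[L,L^2]$ is contained in $L^2$, with control on the number of summands.
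The second shows that this ideal is~$R$.
For this, one passes to the quotient by a maximal ideal and applies a commutativity theorem, whose proof uses Levitzki's theorem on nil one-sided ideals and the work of Lanski and Montgomery on Lie ideals in prime rings \cite{LM72}.

The shortest earlier argument that we know of has the same two parts.
It takes the first in the form given in \cite[Lemma~3.2]{GLT25}, and it takes the commutativity theorem from Lee and Lin \cite[Corollary~3.4]{LL24}, who reduce it to a lemma of Herstein on semiprime rings \cite[Lemma~1.5]{Her69}.
Alternatively, the equality $R=L^2$ follows from a result on Lie ideals by C\u{a}lug\u{a}reanu, Lee and Matczuk \cite[Theorem~3.10]{CLM24}, and Lee and Son deduce the uniform bound from it by a further argument \cite[Theorems~8 and~10]{LS26}.

\medskip

Our proof consists of two observations.
First, a commutator $c=[x,y]$ satisfies
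\[
rctc = [rc,t][x,y] + [trx,y][x,y] + [y,tr][x,xy]
\]
for all $r,t \in R$.
Second, in a list of generators of $R$ as a left ideal, any entry $c$ can be exchanged for an element of the form $ctc$.

The identity comes from two familiar rules.
The rule $r[x,y]=[rx,y]+[y,r]x$ is basic to Herstein's theory of Lie ideals.
It is applied in \cite[Lemma~3.3]{GT25} with $x \in L$ and $y \in L^2$, which is the reason why $[L,L^2]$ has to be studied there, and Lee and Lin use it to find ideals in subgroups of the form $L+aL$; see \cite[Theorem~B]{LL24}.
The rule $x[x,y]=[x,xy]$ is common in commutativity arguments, for example in the proof of \cite[Lemma~4.3]{GLT25}.
The point here is to combine them:
we leave $x$ and $y$ arbitrary, and let a second copy of $[x,y]$ absorb the factor $x$ left over by the first rule.

\medskip

Without a unit, the pigeonhole principle takes the place of the exchange.
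This gives \cite[Theorem~B]{GT25} with an explicit exponent;
see Theorem~\ref{prp:Nonunital}.

\begin{thmIntro}
\label{thmB}
If an element $a$ of a ring lies in an ideal generated by $m$ commutators, then $a^{m+1}$ is a finite sum of double products.
\end{thmIntro}

For \ca{s}, we obtain \cite[Theorem~C]{GT25} together with a uniform bound, whose existence was left open in \cite[Question~4.3]{GT25};
see Theorem~\ref{prp:CAlg}.

\begin{thmIntro}
\label{thmC}
Conditions (1)--(3) of Theorem~\ref{thmA} are equivalent for every \ca, unital or not.
\end{thmIntro}

Section~\ref{sec:Unital} contains the whole proof of Theorem~\ref{thmA}, and Section~\ref{sec:Nonunital} contains the proofs of Theorems~\ref{thmB} and~\ref{thmC}.
In Section~\ref{sec:Bounds}, we use the identity to improve several estimates from \cite{GT25} on the number of summands.

\section{Unital rings}
\label{sec:Unital}

In this section, we verify the identity from the introduction and deduce Theorem~\ref{thmA};
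see Theorem~\ref{prp:Unital}.
As in \cite[Theorem~3.4]{GT25}, the result is stated for algebras over a unital, commutative ring $K$, so that Theorem~\ref{thmA} is the case $K=\ZZ$.

\begin{lma}
\label{prp:Identity}
Let $r,t,x,y$ be elements of a ring, and set $c := [x,y]$.
Then
\begin{align}
\label{eq:Two}
rc^2 &= [rx,y]c + [y,r][x,xy], \\
\label{eq:Three}
rctc &= [rc,t]c + [trx,y]c + [y,tr][x,xy].
\end{align}
\end{lma}
\begin{proof}
For \eqref{eq:Two}, multiply $rc = [rx,y]+[y,r]x$ by $c$ on the right, and use that $xc=[x,xy]$.
For \eqref{eq:Three}, apply \eqref{eq:Two} to the last term of $rctc = [rc,t]c + (tr)c^2$.
\end{proof}

\begin{thm}
\label{prp:Unital}
For a unital $K$-algebra $R$, the following conditions are equivalent:
\begin{enumerate}
\item
The ideal generated by the commutators is $R$.
\item
The $K$-subalgebra generated by the commutators is $R$.
\item
For some $N \geq 1$, all elements of $R$ are sums of $N$ double products.
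\end{enumerate}
If $m$ commutators generate $R$ as a left ideal, then~(3) holds with $N=3m$.
\end{thm}
\begin{proof}
The implications `(3)$\Rightarrow$(2)$\Rightarrow$(1)' are immediate.
Assume~(1), so that $1$ is a finite sum of terms $acb$ with $c$ a commutator.
Since $acb = abc + a[c,b]$, there are commutators $c_1,\ldots,c_m$ such that
\[
R = Rc_1 + \ldots + Rc_m.
\]

Whenever $R = Rc+M$ for an element $c$ and a left ideal $M$, there is $t \in R$ with $R = Rctc+M$.
Indeed, choose $t$ with $1-tc \in M$.
Then the left ideal $Rctc+M$ contains both $M$ and $c = ctc + c(1-tc)$.

We make this exchange for $c_1,\ldots,c_m$ in turn, each time letting $M$ be the sum of the other $m-1$ current summands.
This gives $t_1,\ldots,t_m \in R$ with
\[
R = Rc_1t_1c_1 + \ldots + Rc_mt_mc_m.
\]
Thus, every element of $R$ has the form $\sum_{j=1}^m r_jc_jt_jc_j$, which is a sum of $3m$ double products by~\eqref{eq:Three}.
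\end{proof}

\section{Nonunital rings and C*-algebras}
\label{sec:Nonunital}

In this section, we drop the assumption of a unit.
We first treat arbitrary rings (Theorem~\ref{prp:Nonunital}), and then pass to \ca{s} by means of a factorization lemma;
see Theorem~\ref{prp:CAlg}.

\medskip

Given a ring $R$, let $\widetilde{R} = \ZZ 1 \oplus R$ be the ring obtained by adjoining a unit.
Since $\ZZ 1$ is central, the rings $R$ and $\widetilde{R}$ have the same commutators, and hence the same double products.
Theorem~\ref{thmB} is the case $r=1$ of the next result.

\begin{thm}
\label{prp:Nonunital}
Let $R$ be a ring, and let $a$ belong to the ideal generated by commutators $c_1,\ldots,c_m \in R$.
Then there is $N \geq 1$ such that $ra^{m+1}$ is a sum of $N$ double products for every $r \in \widetilde{R}$.
\end{thm}
\begin{proof}
Write $a$ as a sum of $k$ terms of the form $uc_jv$ with $u,v \in \widetilde{R}$.
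Expanding $ra^{m+1}$ gives $k^{m+1}$ terms, and in each of them some $c_j$ occurs at least twice.
Each term therefore has the form $ws$ with $w = uc_jtc_j$ and $u,t,s \in \widetilde{R}$.

By~\eqref{eq:Three}, both $w$ and $sw$ are sums of three double products.
The rule $[de,s] = [d,s]e + d[e,s]$, applied to commutators $d$ and $e$, then shows that $[w,s]$ is a sum of six.
Since $ws = sw + [w,s]$, we may take $N = 9k^{m+1}$.
\end{proof}

In \cite{GT25}, the passage to \ca{s} relies on the fact that a \ca{} has no nonzero nil quotient \cite[Proposition~2.2]{GT23}.
We use the following version for sequences, which is in the spirit of the power factorization of Allan and Sinclair \cite{AS76}.
The proof needs one standard fact \cite[Proposition~1.4.5]{Ped79}:
if $a$ and $b$ are elements of a \ca{} $A$ with $a^*a \leq b$, then $a=ub^{1/4}$ for some $u \in A$.

\begin{lma}
\label{prp:Factorization}
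Let $(a_n)_{n \geq 1}$ be a sequence in a \ca{} $A$.
Then there is $h \in A$ such that $a_n \in Ah^k$ for all $n,k \geq 1$.
\end{lma}
\begin{proof}
After rescaling, we may assume that $\sum_n \|a_n\|^2 \leq 1$.
Set $b := \sum_n a_n^*a_n$, so that $a_n \in Ab^{1/4}$ for all $n$.
The functions
\[
f(t) := (1-\log t)^{-1} \quad\text{and}\quad g_k(t) := t^{1/4}(1-\log t)^k
\]
on $(0,1]$ extend continuously to $[0,1]$ with value $0$ at $0$.
Hence $h := f(b)$ and $g_k(b)$ belong to $A$, and $b^{1/4} = g_k(b)h^k$ for all $k$.
\end{proof}

In the next statement, ideals and subrings are understood algebraically, without taking closures.
It makes no difference whether they are required to be linear subspaces, since scalar multiples of commutators are commutators.

\begin{thm}
\label{prp:CAlg}
For a \ca{} $A$, the following conditions are equivalent:
\begin{enumerate}
\item
The ideal generated by the commutators is $A$.
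\item
The subring generated by the commutators is $A$.
\item
For some $N \geq 1$, all elements of $A$ are sums of $N$ double products.
\end{enumerate}
\end{thm}
\begin{proof}
Again, only `(1)$\Rightarrow$(3)' needs an argument.
Suppose that~(1) holds and~(3) fails.
For each $n \geq 1$, choose $a_n \in A$ that is not a sum of $n$ double products, and let~$h$ be as in Lemma~\ref{prp:Factorization}.
By~(1) and Theorem~\ref{prp:Nonunital}, there are $m$ and $N$ such that every element of $Ah^{m+1}$ is a sum of $N$ double products.
This is impossible, because $a_N \in Ah^{m+1}$.
\end{proof}

\section{Bounds on the number of summands}
\label{sec:Bounds}

In this section, we determine the least $N$ in Theorem~\ref{thmA} up to a factor of three (Proposition~\ref{prp:Bounds}), and we exhibit two classes of rings for which it is at most two;
see Corollary~\ref{prp:Examples}.

\begin{dfn}
Let $R$ be a unital ring satisfying the conditions of Theorem~\ref{thmA}.
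Following \cite[Definition~5.1]{GT25}, we write $\xi(R)$ for the least $N$ in condition~(3).
We write $\lambda(R)$ for the least $m \geq 1$ such that $m$ commutators generate $R$ as a left ideal.
\end{dfn}

Part~(2) of the next result replaces the bound $15\xi(S)^3$ of \cite[Proposition~5.12]{GT25} by a linear one.

\begin{prp}
\label{prp:Bounds}
Let $R$ and $S$ be unital rings.
\begin{enumerate}
\item
If $\xi(R)$ is defined, then $\lambda(R) \leq \xi(R) \leq 3\lambda(R)$.
\item
If $\xi(S)$ is defined and there is a unital homomorphism $S \to R$, then $\xi(R) \leq 3\xi(S)$.
\item
If $R$ contains an invertible commutator, then $\xi(R) \leq 2$.
\end{enumerate}
\end{prp}
\begin{proof}
(1)
If $1$ is a sum of $N$ double products, then their $N$ right factors generate~$R$ as a left ideal.
This proves the first inequality, and the second is Theorem~\ref{prp:Unital}.

(2)
Commutators that generate $S$ as a left ideal are mapped to commutators that generate $R$ as a left ideal.
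Hence $\xi(R) \leq 3\lambda(S) \leq 3\xi(S)$.

(3)
If $c$ is an invertible commutator and $a \in R$, apply \eqref{eq:Two} with $r = ac^{-2}$.
\end{proof}

The dimension drop algebra $Z_{2,3}$ consists of the continuous paths $f$ in $M_2(\CC) \otimes M_3(\CC)$, parametrized by $[0,1]$, with $f(0) \in M_2(\CC) \otimes 1$ and $f(1) \in 1 \otimes M_3(\CC)$.

\begin{cor}
\label{prp:Examples}
Let $R$ be a unital ring that receives a unital homomorphism from one of the following rings:
\begin{enumerate}
\item
a finite direct sum $\bigoplus_j M_{n_j}(S_j)$, where each $S_j$ is unital and $n_j \geq 2$;
\item
the algebra $Z_{2,3}$.
\end{enumerate}
Then $\xi(R) \leq 2$.
\end{cor}
\begin{proof}
By Proposition~\ref{prp:Bounds}(3), it suffices to find an invertible commutator in each of the listed rings.

(1)
We use the matrices from the proof of \cite[Lemma~5.14]{GT25}.
In terms of matrix units,
\[
[e_{12},e_{21}] = e_{11}-e_{22} \quad\text{and}\quad
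[e_{13}+e_{21},\, e_{21}+e_{32}] = e_{12}-e_{23}-e_{31}.
\]
These are signed permutation matrices of sizes $2$ and $3$, hence invertible over every unital ring.
Taking block sums, we obtain an invertible commutator in each $M_{n_j}(S_j)$, and therefore in the direct sum.

(2)
By the previous paragraph, there are $x_0,y_0 \in M_2(\CC) \otimes 1$ and $x_1,y_1 \in 1 \otimes M_3(\CC)$ such that $[x_0,y_0]$ and $[x_1,y_1]$ are invertible.
For $z \in \CC$, set
\[
x_z := (1-z)x_0+zx_1 \quad\text{and}\quad y_z := (1-z)y_0+zy_1.
\]
The polynomial $z \mapsto \det([x_z,y_z])$ vanishes neither at $0$ nor at $1$, so there is a path $\gamma\colon[0,1]\to\CC$ from $0$ to $1$ that avoids its finitely many roots.
Then $t \mapsto x_{\gamma(t)}$ and $t \mapsto y_{\gamma(t)}$ are elements of $Z_{2,3}$ with invertible commutator.
\end{proof}

The bounds obtained in \cite[Theorems~5.15 and~6.4]{GT25} for these two situations are $3$ and~$6$, respectively.
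Part~(1) gives a positive answer to \cite[Question~5.16]{GT25}.
It is optimal, since Bre\v{s}ar, Gardella and Thiel constructed a commutative, unital ring~$S$ with $\xi(M_2(S))=2$; see \cite{BGT24}.
Part~(2) covers all unital, Jiang-Su-stable \ca{s}, because $Z_{2,3}$ embeds unitally into the Jiang-Su algebra.

\section{Outlook}

Two problems remain untouched by the arguments above.
The first concerns the best constant $C$ for which $\xi(R) \leq C\lambda(R)$ always holds.
We have shown that $C \leq 3$, while the ring $M_2(S)$ just mentioned has $\lambda=1$ and $\xi=2$, so that $C \geq 2$.

\begin{qst}
Does $\xi(R) \leq 2\lambda(R)$ hold for every unital ring $R$ that satisfies the conditions of Theorem~\ref{thmA}?
\end{qst}

The second is \cite[Question~7.1(c)]{GT25}, which asks whether each commutator $c$ in an arbitrary \ca{} is a finite sum of double products.
The proof of Theorem~\ref{prp:Nonunital} gives such an expression for all elements in the square of the ideal generated by $c$, but it does not reach $c$ itself.

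\end{document}
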